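\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
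\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{\varepsilon}
\newcommand{\HN}{H^1(\T,\St_{\cN})}

\title{Linear towers and moduli of Stokes torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Teyssier, the Stokes torsors of a good formal model form an affine scheme of finite type over $\C$. We prove that this scheme is an iterated linear scheme, so that it can be contracted to a point by algebraic homotopies. This is optimal: the retracts of these moduli are exactly the contractible affine schemes of finite type, already in dimension $2$. We further show that a smooth moduli of Stokes torsors is an affine space. For semi-simple monodromy, we give a necessary and sufficient condition on the exponents for this to happen.
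\end{abstract}

\maketitle

The equation $z^2f'+f=z$ has a unique formal power series solution, and this series diverges. On suitable sectors it is the asymptotic expansion of a holomorphic solution, but the solutions attached to different sectors need not agree. For a general linear system in one variable, such discrepancies are recorded by finitely many \emph{Stokes matrices} or, more intrinsically, by a \emph{Stokes torsor} on the circle of directions. Once the formal type is fixed, the entries of the Stokes matrices obey no relation: Babbitt and Varadarajan \cite{BV} proved that Stokes torsors form an affine space.

In several variables, let $D$ be the divisor $z_1\cdots z_m=0$ in $(\C^n,0)$. The formal type is now a \emph{good model}
$$
\cN=\bigoplus_{a\in\cI}\mathcal E^a\otimes\mathcal R_a ,
$$
where $\cI$ is a good set of irregular values \cite{Moc1}, where $\mathcal E^a=(\cO(*D),d-da)$, and where the $\mathcal R_a$ are non zero regular connections. The directions form a torus $\T=(S^1)^m$, which carries the Stokes sheaf $\St_\cN$. The main theorem of \cite{Tey1} states that the functor
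$$
\HN:\ R\longmapsto H^1(\T,\St_\cN(R))
$$
on commutative $\C$-algebras is an affine scheme of finite type.

This existence theorem has since been extended. Teyssier constructed global moduli of Stokes torsors \cite{Tey3}, Porta and Teyssier constructed a derived stack of Stokes data \cite{PT}, and Lampetti constructed good moduli spaces for Stokes data \cite{Lam}. Less is known about the schemes themselves. The moduli is finite for very general $\cN$ when $m\geq2$ \cite[Th.~3]{Tey1}, and it is an affine space in rank $2$ \cite{Tey2}. The question of its connectedness and smoothness motivated \cite{Tey1} and was left open there, see \cite[1.1]{Tey3}. The purpose of this paper is to answer it, and to determine up to retracts which schemes occur.

A \emph{linear scheme} over an affine scheme $X$ is a closed subscheme of $X\times\A^N$ with equations $\Phi u=0$, where $\Phi$ is a matrix over $\cO(X)$ and $u\in\A^N$. A \emph{linear tower of height $\ell$} is a scheme obtained from $\Spec\C$ by taking $\ell$ successive linear schemes. We call a $\C$-scheme $Y$ \emph{contractible} if there are endomorphisms $f_0,\dots,f_p$ of $Y$ and morphisms $H_i:Y\times\A^1\to Y$ such that $f_0$ factors through $\Spec\C$, $f_p=\id$, $H_i(\cdot,0)=f_{i-1}$ and $H_i(\cdot,1)=f_i$. This is usually called naive $\A^1$-contractibility. Finally, let $\mu_{ab}\in\mathbb N^m$ be the pole order of $a-b$.

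\begin{theorem}\label{tower}
Let $\ell$ be the number of distinct non zero orders $\mu_{ab}$. Then $\HN$ is a linear tower of height $\ell$, with the equations given in \ref{equations}. In particular it is contractible, and hence connected.
\end{theorem}

The proof does not use the representability theorem of \cite{Tey1}, and gives it back. The next result says that no further property inherited by retracts can hold for all these moduli. Recall that $\cN$ is \emph{very good} if $a-b$ has a pole along every component of $D$ whenever $a\neq b$.

\begin{theorem}\label{retract}
For a $\C$-scheme $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is affine, of finite type and contractible;
\item $Y$ is a retract of $\HN$ for some good model $\cN$;
\item $Y$ is a retract of $\HN$ for some very good model with $n=m=2$.
\end{enumerate}
\end{theorem}

Taking $Y=\Spec\C[t]/t^2$, we see that $\HN$ may be non reduced. It is already reducible for a model of rank $3$, see \ref{rank3}. So the theorem of Babbitt and Varadarajan fails in higher dimension, and one may ask when it survives.

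\begin{theorem}\label{smooth}
If $\HN$ is smooth, it is an affine space. If $m=2$, it is enough that $\HN$ be integral.
\end{theorem}

For semi-simple monodromy, the answer can be read on the exponents. Let $E_a$ be the monodromy representation of $\mathcal R_a$, a representation of $\Lambda=\Z^m$. A \emph{constituent} of $\cN$ is a pair $i=(a_i,\alpha_i)\in\cI\times\C^m/\Z^m$ such that the character $\chi_i(\gamma)=e^{2\pi\mathrm i\,\alpha_i\cdot\gamma}$ occurs in $E_{a_i}$. Put $\mu_{ij}=\mu_{a_ia_j}$. A pair $(i,j)$, possibly with $i=j$, is \emph{resonant} if $\alpha_i-\alpha_j\in\Z^m+\C\mu_{ij}$. A \emph{double resonance} is a quadruple $(i,i',j,j')$ such that $(i,i')$ and $(j,j')$ are resonant and
\begin{gather*}
\mu_{ii'}<\mu_{ij},\qquad \mu_{jj'}<\mu_{ij},\qquad \mu_{ii'}\notin\mathbb Q\mu_{ij},\\
\alpha_i-\alpha_j\in\Z^m+\C\mu_{ii'}+\C\mu_{jj'}+\C\mu_{ij}.
\end{gather*}
Here $\mathbb N^m$ has the product order, and $<$ means $\leq$ and $\neq$. We write $\Ker\mu$ for the kernel of $\gamma\mapsto\mu\cdot\gamma$ in $\Lambda$.

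\begin{theorem}\label{criterion}
If $\cN$ has no double resonance, then $\HN$ is an affine space of dimension
$$
\sum_{(a,b)\in\cI^2,\ a\neq b}\gcd(\mu_{ab})\,\dim\Hom_{\Ker\mu_{ab}}(E_b,E_a).
$$
If $\cN$ has a double resonance and the $E_a$ are semi-simple, then $\HN$ is reducible.
\end{theorem}

This yields an exact form of the rigidity theorem of \cite{Tey1}, see \ref{rigid}. The hypotheses above cannot be dropped. For $m=3$, the moduli can be normal and singular (\ref{cone}). Without semi-simplicity, the constituents do not decide whether it is an affine space, and this question encodes the solvability of arbitrary polynomial systems (\ref{empty}).

Let us indicate how the proofs go and what they borrow. Theorem \ref{tower} rests on two known tools. The first is the d\'evissage by levels, see \cite{BV} in dimension $1$ and \cite{Moc1,Sab1,PT} in general. The second is the splitting of a one level Stokes structure over a half period, see \cite{BJL} in dimension $1$ and \cite{Moc2,PT} in general. We reprove the forms we need over an arbitrary ring. They show that the Stokes matrices of a given level must commute with part of the monodromy \emph{as modified by the lower levels}. Theorems \ref{retract}, \ref{smooth} and \ref{criterion} come from a study of this interaction.

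Theorem \ref{retract} is a universality statement in the spirit of \cite{Vak}. We first encode the equations of $Y$ in the conjugacy problem for pairs of commuting matrices, whose wildness goes back to \cite{GP}. We then use one further level for each homotopy $H_i$, imitating the mapping telescope of topology. Theorems \ref{smooth} and \ref{criterion} use the duality between opposite Stokes matrices, which produces an extra equation on one irreducible component.

\section{Stokes torsors and levels}

\subsection{The Stokes sheaf}
For $a\neq b$ in $\cI$, goodness gives $a-b=f_{ab}z^{-\mu_{ab}}$ with $f_{ab}$ holomorphic, $c_{ab}:=f_{ab}(0)\neq0$ and $\mu_{ab}\neq0$. It also says that the $\mu_{ab}$ are totally ordered. We list them as $\mu_1<\dots<\mu_\ell$ and we set $\mu_0=\mu_{aa}=0$. For $\theta\in\R^m$, write $a<_\theta b$ if $a\neq b$ and $\Real(c_{ab}e^{-\mathrm i\mu_{ab}\cdot\theta})<0$.

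The group $\Lambda$ acts on $\R^m$ by $\theta\mapsto\theta+2\pi\gamma$, with quotient $\T$. Let $\rho_0$ be the representation of $\Lambda$ on $E=\bigoplus E_a$. Fix a $\C$-algebra $R$. A subscript $R$ denotes extension of scalars. By the description in \cite[1.4]{Tey1}, the pull-back of $\St_\cN(R)$ to $\R^m$ is the subsheaf $G$ of the constant sheaf $\GL(E_R)$ with stalks
$$
G_\theta=1+\bigoplus_{a<_\theta b}\Hom(E_b,E_a)_R ,
$$
and $\Lambda$ acts on it through conjugation by $\rho_0$. Stokes torsors over $R$ are thus $\Lambda$-equivariant $G$-torsors on $\R^m$. We work with right torsors.

\subsection{Levels}
Write $a\sim_kb$ if $\mu_{ab}\leq\mu_k$. This is an equivalence relation. For a class $C$, put $E_C=\bigoplus_{a\in C}E_a$. Let $L_k\subset\GL(E_R)$ be the group preserving $E_{C,R}$ for every $\sim_k$-class $C$, and put $G_k=G\cap L_k$. Then $G_0=1$ and $G_\ell=G$.

For $k\geq1$ and $t\in\R$, let $\fu_k(t)$ be the sum of the $\Hom(E_b,E_a)$ such that $\mu_{ab}=\mu_k$ and $\Real(c_{ab}e^{-\mathrm it})<0$. It is a nilpotent associative algebra. The two conditions depend only on the $\sim_{k-1}$-classes of $a$ and $b$. So $\fu_k(t)_R$ is stable under left and right multiplication by $L_{k-1}$. Hence the subsheaf $U_k\subset G_k$ with stalks $1+\fu_k(\mu_k\cdot\theta)_R$ is normalized by $L_{k-1}$, and
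$$
G_k=U_k\rtimes G_{k-1}.
$$

\subsection{Torsors on a slab}
Choose $t_k\in\R$ with $\Real(c_{ab}e^{-\mathrm it_k})\neq0$ whenever $\mu_{ab}=\mu_k$. For $j\in\Z$, put
$$
\fu_{k,j}=\fu_k(t_k+j\pi),\qquad
\Sigma_j=\{\theta\in\R^m:\ t_k+j\pi\leq\mu_k\cdot\theta\leq t_k+(j+1)\pi\}.
$$
Every block $\Hom(E_b,E_a)$ with $\mu_{ab}=\mu_k$ lies in exactly one of $\fu_{k,j}$ and $\fu_{k,j+1}$, and the opposite block lies in the other.

\begin{lemma}\label{slab}
A $U_k$-torsor $\cU$ on $\R^m$ has exactly one section over each $\Sigma_j$.
\end{lemma}

\begin{proof}
The push-out of $\cU$ to the constant sheaf $L_k$ is trivial, since $\R^m$ is simply connected. So we can view $\cU$ as a subsheaf of $L_k$ whose stalks are cosets of the stalks of $U_k$. The hyperplanes on which some $\Real(c_{ab}e^{-\mathrm i\mu_k\cdot\theta})$ with $\mu_{ab}=\mu_k$ vanishes cut $\Sigma_j$ into consecutive strips, numbered from $0$ to $p$. On the strip $i$, the sheaf $U_k$ has a constant stalk $1+\fn_i$ and $\cU$ has a constant stalk $\cU_i$. On the wall between the strips $i-1$ and $i$, the stalk of $\cU$ is a coset of $1+(\fn_{i-1}\cap\fn_i)$ contained in $\cU_{i-1}\cap\cU_i$, so it equals this intersection. We thus have to show that $\bigcap_i\cU_i$ has exactly one element.

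Each of the above real parts changes sign exactly once across $\Sigma_j$. This gives $\fn_0\cap\fn_p=0$, whence uniqueness. It also shows that $\fn'=\fn_0\cap\fn_{i-1}$ is contained in each of $\fn_0,\dots,\fn_{i-1}$, and that every block of $\fn_{i-1}$ lies in $\fn'$ or in $\fn''=\fn_{i-1}\cap\fn_i$.

Order $\cI$ so that $\fn_{i-1}$ is strictly upper block triangular. Suppose that $\nu\in\fn_{i-1}$ vanishes below the $q$-th superdiagonal, and split it blockwise as $\nu'+\nu''$ with $\nu'\in\fn'$ and $\nu''\in\fn''$. Then $(1-\nu')(1+\nu)(1-\nu'')-1$ vanishes below the $(q+1)$-th superdiagonal. Iterating, we get $1+\fn_{i-1}=(1+\fn')(1+\fn'')$.

Now let $g\in\cU_0\cap\dots\cap\cU_{i-1}$. Since $\cU_{i-1}$ meets $\cU_i$, there are $g'\in1+\fn'$ and $g''\in1+\fn''$ with $gg'g''\in\cU_i$. Then $gg'\in\cU_0\cap\dots\cap\cU_i$, and existence follows by induction.
\end{proof}

\section{Proof of Theorem \ref{tower}}

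\subsection{The equations}\label{equations}
Put $\Gamma_k=\Ker\mu_k$ and $d_k=\gcd(\mu_k)$. Choose $\delta_k\in\Lambda$ with $\mu_k\cdot\delta_k=d_k$, so that $\Lambda=\Gamma_k\oplus\Z\delta_k$. Starting from $X_0=\Spec\C$ and $\rho_0$, we define affine schemes $X_k$ and, for each point of $X_k(R)$, a representation $\rho_k:\Lambda\to L_k$.

A point of $X_k(R)$ is a tuple $(x,S_1,\dots,S_{2d_k})$ with $x\in X_{k-1}(R)$ and
\begin{equation}\label{commute}
S_j\in1+(\fu_{k,j})_R,\qquad S_j\,\rho_{k-1}(\gamma)=\rho_{k-1}(\gamma)\,S_j\quad\text{for }\gamma\in\Gamma_k,
\end{equation}
where $\rho_{k-1}$ is taken at $x$. We call the $S_j$ the \emph{Stokes matrices of level $k$}. We set
\begin{equation}\label{rho}
\rho_k(\gamma)=\rho_{k-1}(\gamma)\quad\text{for }\gamma\in\Gamma_k,\qquad
\rho_k(\delta_k)=S_1\cdots S_{2d_k}\,\rho_{k-1}(\delta_k).
\end{equation}
By \eqref{commute}, this defines a representation.

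The equations \eqref{commute} are linear in the $S_j-1$, so $X_k$ is a linear scheme over $X_{k-1}$. It is the fibre product of $d_k$ copies of $\Hom_{\Gamma_k}(E_{C'},E_C)$ for each ordered pair $(C,C')$ of distinct $\sim_{k-1}$-classes lying in the same $\sim_k$-class, where $\Gamma_k$ acts by $\rho_{k-1}$. Through the zero sections, every $X_k$ is a retract of $X_\ell$.

\subsection{Representability}

\begin{proposition}\label{rep}
To each $x\in X_k(R)$ one can attach, compatibly with base change in $R$, a $G_k$-torsor $\cT_x$ contained in the constant sheaf $L_k$ and equivariant for the action $t\mapsto\rho_k(\gamma)t\rho_0(\gamma)^{-1}$, with the following property. Every equivariant $G_k$-torsor is isomorphic to $\cT_x$ for a unique $x$, and the isomorphism is unique.
\end{proposition}

\begin{proof}
For $k=0$, take $\cT_x=\{1\}$. Let $k\geq1$ and let $\cT$ be an equivariant $G_k$-torsor. By induction, there are a unique $x\in X_{k-1}(R)$ and a unique isomorphism $\cT/U_k\simeq\cT_x$. So we fix $x$, write $\rho$ for $\rho_{k-1}$ at $x$, and classify the torsors $\cT$ endowed with such an isomorphism.

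Let $\cU$ be the sheaf of $G_{k-1}$-equivariant sections $\phi:\cT_x\to\cT$ of the projection. It is a $U_k$-torsor for the action $(\phi u)(t)=\phi(t)\cdot t^{-1}ut$, which makes sense because $t\in L_{k-1}$. It is $\Lambda$-equivariant if $\Lambda$ acts on $U_k$ through conjugation by $\rho$. Conversely, if $\cU$ is a $U_k$-torsor equivariant in this sense, then $\cU\times\cT_x$ is an equivariant $G_k$-torsor for
$$
(\phi,t)\cdot ug=(\phi\cdot tut^{-1},\,tg),\qquad u\in U_k,\ g\in G_{k-1}.
$$
The evaluation $(\phi,t)\mapsto\phi(t)$ shows that the two constructions are quasi-inverse. We are reduced to classifying the equivariant torsors $\cU$.

Let $\sigma_j$ be the section of $\cU$ over $\Sigma_j$ given by \ref{slab}. On the hyperplane $\Sigma_{j-1}\cap\Sigma_j$, near which $U_k$ is constant, we have $\sigma_j=\sigma_{j-1}S_j$ with $S_j\in1+(\fu_{k,j})_R$. An isomorphism of torsors preserves the $\sigma_j$. Hence the sequence $(S_j)_{j\in\Z}$ determines $\cU$ up to a unique isomorphism. For the same reason, an equivariant structure must send $\sigma_j$ to $\sigma_{j+2\mu_k\cdot\gamma}$. So it is unique, and it forces
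\begin{equation}\label{period}
S_{j+2\mu_k\cdot\gamma}=\rho(\gamma)S_j\rho(\gamma)^{-1}\qquad(j\in\Z,\ \gamma\in\Lambda).
\end{equation}
Since $\Lambda=\Gamma_k\oplus\Z\delta_k$, the sequences satisfying \eqref{period} correspond bijectively to the points $x'=(x,S_1,\dots,S_{2d_k})$ of $X_k(R)$ above $x$.

It remains to realize every such sequence. Define $\sigma_j\in L_k$ for $j\in\Z$ by $\sigma_0=1$ and $\sigma_j=\sigma_{j-1}S_j$. The cosets $\sigma_jU_{k,\theta}$ for $\theta\in\Sigma_j$ form a $U_k$-torsor $\cU\subset L_k$. By \eqref{rho} and \eqref{period}, the identity
$$
\sigma_{j+2\mu_k\cdot\gamma}=\rho_k(\gamma)\sigma_j\rho(\gamma)^{-1}
$$
holds for $\gamma\in\Gamma_k$ and for $\gamma=\delta_k$, hence for all $\gamma$. So $\phi\mapsto\rho_k(\gamma)\phi\rho(\gamma)^{-1}$ is an equivariant structure on $\cU$. Multiplication $(\phi,t)\mapsto\phi t$ identifies $\cU\times\cT_x$ with a subsheaf $\cT_{x'}\subset L_k$ having the required properties. This construction commutes with base change.
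\end{proof}

\subsection{Contractibility}
By \ref{rep}, we have $\HN\simeq X_\ell$. Let $f_k$ be the projection $X_\ell\to X_k$ followed by the zero sections back to $X_\ell$. Then $f_0$ is constant and $f_\ell=\id$. Multiplying the coordinates $S_j-1$ of level $k$ by $t\in\A^1$, before applying the zero sections, gives a homotopy from $f_{k-1}$ to $f_k$. This proves Theorem \ref{tower}.

\subsection{Adding one irregular value at a time}\label{chain}
The following case will be used throughout. Take $n=m=2$, $a_0=0$ and $a_k=z_1^{-1}z_2^{-k}$ for $1\leq k\leq\ell$. This set is very good and $\mu_k=(1,k)$. Put $\gamma_k=(k,-1)$. Then $\Gamma_k=\Z\gamma_k$ and we can take $\delta_k=\gamma_{k+1}$. In particular $(\gamma_k,\gamma_{k+1})$ is a basis of $\Lambda$. The representations $W_k:=E_{a_k}$ can be chosen arbitrarily, since commuting invertible matrices have commuting logarithms.

Let $V_k$ be $W_0\oplus\dots\oplus W_k$ with the action $\rho_k$. This is a family of representations over $X_k$, and both $X_k$ and $V_k$ depend only on $W_0,\dots,W_k$. A point of $X_k$ above a point of $X_{k-1}$ is a pair of maps
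$$
A:V_{k-1}\to W_k,\qquad B:W_k\to V_{k-1}
$$
commuting with $\gamma_k$. The element $\gamma_k$ acts diagonally on $V_k=V_{k-1}\oplus W_k$. Let $h_V$ and $h_W$ be the actions of $\gamma_{k+1}$ on $V_{k-1}$ and $W_k$. After replacing $t_k$ by $t_k+\pi$ if necessary, $\gamma_{k+1}$ acts on $V_k$ by
\begin{equation}\label{T}
T_k=\begin{pmatrix}1&0\\A&1\end{pmatrix}\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}h_V&0\\0&h_W\end{pmatrix}
=\begin{pmatrix}h_V&Bh_W\\Ah_V&(1+AB)h_W\end{pmatrix}.
\end{equation}

\begin{example}\label{rank3}
Let $\cN=\mathcal E^{a_0}\oplus\mathcal E^{a_1}\oplus\mathcal E^{a_2}$. Then $X_1=\A^2$ and $T_1=\left(\begin{smallmatrix}1&B\\A&1+AB\end{smallmatrix}\right)$. The second level consists of a column $u$ and a row $v$ fixed by $T_1$. Hence
$$
\HN\simeq\Spec\C[A,B,u_1,u_2,v_1,v_2]/(Au_1,\,Av_2,\,Bu_2,\,Bv_1).
$$
This scheme has four irreducible components, of dimensions $2,3,3,4$.
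\end{example}

\begin{remark}
The tangent spaces in \ref{rank3} do not all have the same dimension. In view of their description by irregularity complexes \cite[5.2]{Tey1}, this conflicts with the formal invariance of these complexes in the generality stated in \cite[Th.~1.2]{Sab2}. The dependence on Stokes data can also be seen directly. Let $\mathcal M$ be the rank $2$ connection given by $(A,B)\in X_1$. On $\T$, the rapidly decaying flat sections of $\mathcal E^{a_2}\otimes\mathcal M$ form the extension by zero of a local system with monodromy $T_1$ on an open annulus. The $H^1$ of this sheaf is $\Ker(T_1-1)$. We make no use of \cite{Sab2}.
\end{remark}

\section{Proof of Theorem \ref{retract}}

A retract of a separated scheme is a closed subscheme, and a retract of a contractible scheme is contractible. So $(2)\Rightarrow(1)$ follows from Theorem \ref{tower}, and only $(1)\Rightarrow(3)$ remains. Let $Y\subset\A^N$ be defined by polynomials $F_1,\dots,F_s$. Contractibility will be needed only in \ref{telescope}.

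\subsection{Bilinear equations}\label{bilinear}
For $v=(w,\eta)\in\A^N\times\A^s$, put $\varphi(v)=\sum\eta_iF_i(w)$. The maps $(w,\eta)\mapsto w$ and $w\mapsto(w,0)$ make $Y$ a retract of the critical scheme $\Crit\varphi$.

Powers of linear forms span the homogeneous polynomials of each degree. So we can write $\varphi=\sum_{j=1}^e q_j(l_j(v))$ with $l_j$ linear and $q_j\in t\C[t]$ of degree at most $d$. After adding pairs of terms $l^d-l^d$, we can assume that $d\geq2$, that $\deg q_1=d$, and that $l=(l_1,\dots,l_e)$ is injective. Put
$$
\fa=(\C[t]/t^{d+1})^e,\qquad \fe=\{b+l(v)t:\ b\in\C,\ v\in\C^{N+s}\}\subset\fa .
$$
The algebra $\fa$ is generated by $\tau=(j+t)_{1\leq j\leq e}$. If $f\in\fa$ satisfies $f\fe\subset\fe$, then $f=b+l(v)t$ for some $b,v$, and the coefficient of $t^2$ in $f\cdot l(v)t$ shows that $l(v)=0$. Hence
\begin{equation}\label{stab}
f\fe\subset\fe\iff f\in\C .
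\end{equation}
The Taylor coefficients of $\log(1+t)$ in positive degree are non zero. So the $q_j$ define a linear form $c$ on $\fa$ such that
$$
c(1)=0,\qquad c\big(\log(1+l(v)t)\big)=\varphi(v),\qquad c(t^d,0,\dots,0)\neq0.
$$
Let $Z$ be the scheme of pairs $(\alpha,\beta)\in(\fa/\fe)^*\times\fe$ such that $\alpha(f\beta)=c(f)$ for all $f\in\fa$.

\begin{lemma}\label{crit}
We have $Z\simeq\mathbb G_m\times\Crit\varphi$. In particular, $Y$ is a retract of $Z$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)\in Z(R)$. Taking $f=(t^d,0,\dots,0)$ shows that the constant term $b$ of $\beta$ is a unit. So $\beta=b(1+l(v)t)$ for a unique $v$, and $\alpha=c(\beta^{-1}\,\cdot)$. Conversely, such a pair lies in $Z(R)$ exactly when $\alpha$ vanishes on $\fe_R$. This module is spanned by $\beta$ and the $l(v')t$. We have $\alpha(\beta)=c(1)=0$ and $\alpha(l(v')t)=b^{-1}d\varphi_v(v')$, which proves the lemma.
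\end{proof}

\subsection{A family of representations}
Put $M=\fe\oplus\ep\,\fa[[\ep]]\subset\fa[[\ep]]$. This is a free $\C[[\ep]]$-module, stable under multiplication by $y=\ep\tau$. We write $\End M$ for its $\C[[\ep]]$-linear endomorphisms, and
$$
\overline M=M/\ep M=\fe\oplus\ep(\fa/\fe).
$$
Since $\tau$ generates $\fa$, the commutant of $y$ in $\End M$ is $\{f\in\fa((\ep)):fM\subset M\}$. By \eqref{stab} and since $1\in M$, this is $\C\oplus\ep\,\fa[[\ep]]$. Its image in $\End\overline M$ is the commutative algebra
$$
\fz=\C\oplus\fn,\qquad\fn=\{n_f:\ f\in\fa\},
$$
where $n_f$ is multiplication by $\ep f$. We have $\fn^2=0$, and $n_f=0$ only for $f\in\C$. Since $c(1)=0$, we can fix $K_0\in\End\overline M$ with
$$
\tr K_0=0,\qquad\tr(n_fK_0)=c(f)\quad\text{for all }f\in\fa .
$$

For $K\in\End(\overline M)_R$, let $P(K)$ be the module $(M/\ep^5M)_R$ on which $\gamma_1$ acts by $1+\ep$ and $\gamma_2$ acts by $1+y+\ep^4K$. Both operators are unipotent, because $y^2M\subset\ep M$.

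\begin{lemma}\label{hom}
Reduction modulo $\ep$ maps $\Hom_\Lambda(P(K'),P(K))$ onto
$$
\{g\in\fz_R:\ \tr(zg(K-K'))=0\text{ for all }z\in\fz\},
$$
and its kernel does not depend on $K$ and $K'$. In particular, $P(K)\simeq P(K')$ if and only if $\tr(z(K-K'))=0$ for all $z\in\fz$.
\end{lemma}

\begin{proof}
By the Smith normal form, $\End M$ has bases $(e_i)$ and $(e'_i)$ such that $[y,e_i]=\ep^{\nu_i}e'_i$ for $i\leq r$ and $[y,e_i]=0$ for $i>r$. The reductions of the $e_i$ with $i>r$ form a basis of $\fz$. The $e_i'$ with $i\leq r$ are orthogonal to the commutant of $y$ for the trace form. By dimension, their reductions form a basis of $\fz^\perp$.

We claim that $\nu_i\leq3$. Indeed,
$$
\ep\End(\fa)[[\ep]]\subset\End M\subset\ep^{-1}\End(\fa)[[\ep]].
$$
For $i\leq r$, every coefficient of the series $e_i'$ lies in $[\tau,\End\fa]$. So $e_i'=[\tau,\xi]$ with $\xi\in\ep^{-1}\End(\fa)[[\ep]]$. Then $\ep^3e_i'=[y,\ep^2\xi]$ with $\ep^2\xi\in\End M$, as claimed.

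A morphism $P(K')\to P(K)$ is an $R[\ep]/\ep^5$-linear map $\tilde g$, with reduction $g$, such that
\begin{equation}\label{bracket}
[y,\tilde g]=\ep^4(gK'-Kg).
\end{equation}
For $g=0$, this does not involve $K$ and $K'$. In general, since $\nu_i\leq3$, it forces the coordinates of $\tilde g$ on $e_1,\dots,e_r$ to be divisible by $\ep$. So $g\in\fz_R$. Taking the trace of \eqref{bracket} against the commutant of $y$ gives $gK'-Kg\in\fz_R^\perp$. As $\fz$ is commutative, this is the stated condition.

Conversely, suppose that $g\in\fz_R$ and $gK'-Kg\equiv\sum_{i\leq r}b_ie'_i$ modulo $\ep$, with $b_i\in R$. Lift $g$ to an element $g_0$ commuting with $y$. Then $g_0+\sum b_i\ep^{4-\nu_i}e_i$ solves \eqref{bracket} and reduces to $g$.

Finally, $\tilde g$ is invertible if and only if $g$ is, and then $g^{-1}\in\fz_R$ by Cayley--Hamilton. This gives the last assertion.
\end{proof}

\subsection{The first level}\label{first}
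We use the setting of \ref{chain}. Take $W_0=P(0)$, and $W_1=\C$ with $\gamma_1$ acting by $1$ and $\gamma_2$ by $2$. A point of $X_1$ is a pair $(A,B)$ with $A\ep=0$ and $\ep B=0$. Then $B$ is divisible by $\ep^4$, so $AgB=0$ for every $g$ commuting with $\ep$. With $h=1+y$, formula \eqref{T} reads
$$
T_1=\begin{pmatrix}h&2B\\Ah&2\end{pmatrix}.
$$
Put $\alpha=Ah(h-2)^{-1}$ and write $2B=\ep^4\beta$. Then $(\alpha,\beta)\in\overline M{}^*\times\overline M$ are coordinates on $X_1$.

For $w\in W_0$, we have $T_1(w,\alpha w)=(w',\alpha w')$ with $w'=(h+2B\alpha)w$. The vector $((2-h)^{-1}2B,1)$ is an eigenvector of $T_1$ with eigenvalue $2$. The graph of $\alpha$ and the line spanned by this vector are stable under $\gamma_1$. They are complementary, because $\alpha(2-h)^{-1}B=0$. Hence
\begin{equation}\label{split}
V_1\simeq P(\beta\otimes\alpha)\oplus W_1 .
\end{equation}

Put $V_1^0=P(K_0)\oplus W_1$. We call a point of $X_1(R)$ \emph{special} if $V_1\simeq(V_1^0)_R$ at this point. Since $\gamma_2$ is unipotent on $P(K)$ and equals $2$ on $W_1$, this means $P(\beta\otimes\alpha)\simeq P(K_0)_R$. Let $\beta_1\in\fe_R$ and $\alpha_2\in(\fa/\fe)^*_R$ be the first component of $\beta$ and the second component of $\alpha$. Then $\tr(n_f\,\beta\otimes\alpha)=\alpha_2(f\beta_1)$. By \ref{hom}, the point is special if and only if
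$$
\alpha(\beta)=0\qquad\text{and}\qquad(\alpha_2,\beta_1)\in Z(R).
$$
Through the retraction $Z\to Y$, a special point $x$ thus defines a point $\pi(x)\in Y(R)$, functorially in $R$. Conversely, a point of $Z$ gives a special point if we set the other components of $\alpha$ and $\beta$ equal to zero. So \ref{crit} provides a special point $s_1:Y\to X_1$ with $\pi(s_1)=\id_Y$.

\subsection{The higher levels}
For $k\geq2$, we construct by induction complex representations $W_k$ and $V_k^0$, and a lift $s_k:Y\to X_k$ of $s_{k-1}$ with $s_k^*V_k\simeq V_k^0\otimes\cO_Y$.

Let $h$ now denote the action of $\gamma_{k+1}$ on $V_{k-1}^0$. Choose $\lambda=\lambda_k\in\C^*$ which is not an eigenvalue of $h$, and put $J=-(1-h/\lambda)^2$. Let $W_k$ be the space $V_{k-1}^0$ with the same action of $\gamma_k$, and with $\gamma_{k+1}$ acting by $\lambda^2h^{-1}$. This defines $X_k$. Let $Z_k\subset X_k$ be the closed subscheme with equation $(T_k-\lambda_k)^2=0$, let $I_k$ be its ideal, and put
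$$
u_k=\det(AB)/\det J\in\cO(X_k),
$$
where $A$ and $B$ are the coordinates of level $k$.

\begin{lemma}\label{double}
\begin{enumerate}
\item Over $Z_k$, we have $u_k=1$, and $B$ is an isomorphism of representations of $\Lambda$ from $V^0_{k-1}\otimes\cO_{Z_k}$ to $V_{k-1}$.
\item The map $s_{k-1}$ has a lift $s_k:Y\to Z_k$ such that $s_k^*V_k\simeq V_k^0\otimes\cO_Y$, for a complex representation $V_k^0$ killed by $(\gamma_{k+1}-\lambda_k)^2$.
\item For $k\geq3$, we have $u_kI_{k-1}=0$ in $\cO(X_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation of $Z_k$ is $T_k+\lambda^2T_k^{-1}=2\lambda$. By \eqref{T}, the second column of $T_k^{-1}$ has entries $-h_V^{-1}B$ and $h_W^{-1}$. Since $h_W=\lambda^2h^{-1}$, the second column of the equation reads
$$
h_VB=Bh,\qquad AB=J.
$$
The matrices $A$ and $B$ are square, $J$ is invertible, and $B$ commutes with $\gamma_k$. This proves (1).

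Let $\iota:V_{k-1}^0\otimes\cO_Y\to s_{k-1}^*V_{k-1}$ be an isomorphism. Define $s_k$ by $B=\iota$ and $A=J\iota^{-1}$. These maps commute with $\gamma_k$. In the trivialization $\iota\oplus1$, the action of $\gamma_k$ on $s_k^*V_k$ is constant, and so is
$$
T_k=\begin{pmatrix}h&\lambda^2h^{-1}\\Jh&2\lambda-h\end{pmatrix}.
$$
This defines $V_k^0$. As a matrix over the commutative ring $\C[h]$, the operator $T_k$ has trace $2\lambda$ and determinant $\lambda^2$. So $(T_k-\lambda)^2=0$, which proves (2).

Over $X_k$, the map $B$ intertwines the action of $\gamma_k$ on $V_{k-1}^0$ with its action $T_{k-1}$ on $V_{k-1}$. By (2) for $k-1$, we get $(T_{k-1}-\lambda_{k-1})^2B=0$. Multiplying by the adjugate of $B$ gives (3).
\end{proof}

By (1), the map $Z_2\to X_1$ is special, so it defines a morphism $Z_2\to Y$. By (1) and (3), $Z_k$ maps to $Z_{k-1}$ for $k\geq3$. Let $\pi_k:Z_k\to Y$ be the composite morphism. Then $\pi_k\circ s_k=\id_Y$.

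\subsection{The retraction}\label{telescope}
Suppose now that $Y$ is contractible, and choose $f_0,\dots,f_p$ and $H_1,\dots,H_p$ as in the introduction. For $2\leq k\leq p+2$, we construct $r_k:X_k\to Y$ whose restriction to $Z_k$ is $f_{k-2}\circ\pi_k$. For $r_2$, take the constant map with the same value as $f_0$.

Let $k\geq3$. There is an isomorphism of rings
$$
Q:=\cO(X_{k-1})[u]/(uI_{k-1})\simeq\cO(X_{k-1})\times_{\cO(Z_{k-1})}\cO(Z_{k-1})[u],
$$
where the second factor is evaluated at $u=0$. So $r_{k-1}$ and $H_{k-2}\circ(\pi_{k-1}\times\id)$ glue into a morphism $\Spec Q\to Y$. By \ref{double} (3), sending $u$ to $u_k$ defines a morphism $X_k\to\Spec Q$. Let $r_k$ be the composite. It has the required restriction, since $Z_k$ is sent to $Z_{k-1}\times\{1\}$.

For $\ell=p+2$, we obtain $r_\ell\circ s_\ell=f_p\circ\pi_\ell\circ s_\ell=\id_Y$. So $Y$ is a retract of $X_\ell=\HN$, and Theorem \ref{retract} is proved.

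\section{Proof of Theorem \ref{smooth}}

We return to an arbitrary good model $\cN$.

\subsection{The smooth case}

\begin{lemma}\label{constant}
The following are equivalent:
\begin{enumerate}
\item $X_\ell$ is an affine space;
\item $X_\ell$ is smooth;
\item for every $k$, the closed fibres of $X_k\to X_{k-1}$ all have the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (2). Each $X_k$ is a retract of $X_\ell$, so it is smooth and connected. The tangent space of $X_k$ at a point $x$ of the zero section is the direct sum of $T_xX_{k-1}$ and of the fibre above $x$. This gives (3).

Suppose (3). If $X_{k-1}$ is an affine space, then $X_k$ is the kernel of a matrix of constant rank over it. So $X_k$ is a vector bundle over an affine space, and such a bundle is trivial by the Quillen--Suslin theorem \cite{Qui}. This gives (1) by induction.
\end{proof}

\subsection{The integral case}
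Suppose that $m=2$ and that $X_\ell$ is integral. Then so are its retracts. By induction, assume that $X_{k-1}$ is an affine space. Let $\gamma$ generate $\Gamma_k$, and let $\Phi$ be the matrix over $\cO(X_{k-1})$ of the endomorphism
$$
u\longmapsto\rho_{k-1}(\gamma)u\rho_{k-1}(\gamma)^{-1}-u
$$
of $\fu_{k,1}$. The trace form identifies $\fu_{k,2}$ with the dual of $\fu_{k,1}$. So $X_k$ is the fibre product over $X_{k-1}$ of $d_k$ copies of
$$
X'=\{(x,u,v):\ \Phi(x)u=0,\ v\Phi(x)=0\}.
$$
In particular $X'$ is a retract of $X_k$, hence is integral. As in \ref{constant}, it is enough to show that $\Phi$ has constant rank.

Let $r$ be the generic rank of $\Phi$, and let $\partial$ be a partial derivative on $X_{k-1}$. Let $(x,u,v)$ be a closed point of $X'$ at which $\Phi$ has rank $r$. Near $x$, the vector $u$ extends to a section of $\Ker\Phi$. Differentiating $\Phi u=0$ and multiplying by $v$ gives $v(\partial\Phi)u=0$. These points are dense in $X'$ and $X'$ is reduced. So the polynomial $v(\partial\Phi)u$ lies in the ideal generated by the entries of $\Phi u$ and $v\Phi$. Taking the part of bidegree $(1,1)$ in $(u,v)$, we get
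$$
\partial\Phi=\Psi_1\Phi+\Phi\Psi_2
$$
for some matrices $\Psi_1,\Psi_2$ over $\cO(X_{k-1})$. Equivalently, $\Phi+t\,\partial\Phi\equiv(1+t\Psi_1)\Phi(1+t\Psi_2)$ modulo $t^2$. Hence the ideal of $r\times r$ minors of $\Phi$ is stable under $\partial$. A non zero ideal of a polynomial ring over $\C$ which is stable under all partial derivatives is the unit ideal. So $\Phi$ has rank $r$ everywhere, and Theorem \ref{smooth} is proved.

\section{Resonances}

\subsection{The resonance graph}
For a constituent $i$, let $E_i\subset E_{a_i}$ be the generalized eigenspace of $\chi_i$. Let $\nu_1,\dots,\nu_q\in\Z^m$. Since $\bigcap\Ker\nu_p$ is a direct summand of $\Lambda$, we have
\begin{equation}\label{char}
\alpha_i-\alpha_j\in\Z^m+\textstyle\sum\C\nu_p\iff\chi_i=\chi_j\text{ on }\bigcap\Ker\nu_p .
\end{equation}
In particular, for the action $\rho_0$, the space $\Hom_{\Ker\mu_{ij}}(E_j,E_i)$ is non zero if and only if $(i,j)$ is resonant.

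Let $\mathcal G_k$ be the graph whose vertices are the constituents and whose edges are the resonant pairs with $i\neq j$ and $\mu_{ij}\leq\mu_k$. Note that $\mu_{ij}\neq0$ for such a pair. For a connected component $\Delta$, put $E_\Delta=\bigoplus_{i\in\Delta}E_i$. Let $\Lambda_\Delta$ be the intersection of the $\Ker\mu_{ij}$ over the edges of $\Delta$, with $\Lambda_\Delta=\Lambda$ if there is no edge. The $\chi_i$ with $i\in\Delta$ agree on $\Lambda_\Delta$.

\begin{lemma}\label{graph}
Suppose that there is no double resonance with $\mu_{ij}\leq\mu_k$. Then:
\begin{enumerate}
\item $\Lambda_\Delta=\Ker\mu_{ij}$ for every edge $\{i,j\}$ of a component $\Delta$ of $\mathcal G_k$;
\item $X_k$ is the linear subspace on which, for every $p\leq k$, the Stokes matrices of level $p$ commute with $\rho_0(\Gamma_p)$;
\item $\rho_k$ preserves each $E_\Delta$, and $\rho_k(\gamma)=\rho_0(\gamma)$ on $E_\Delta$ for $\gamma\in\Lambda_\Delta$.
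\end{enumerate}
\end{lemma}

\begin{proof}
If two adjacent edges $\{i',i\}$ and $\{i,j\}$ have non proportional orders, say $\mu_{ii'}<\mu_{ij}$, then $(i,i',j,j)$ is a double resonance. This proves (1).

Assume (2). Then the Stokes matrices preserve each $E_\Delta$, and by (1) those of level $p$ are the identity on $E_\Delta$ unless $\Gamma_p=\Lambda_\Delta$. So \eqref{rho} gives (3).

We prove (2) by induction on $k$. By (3) for $k-1$, the equations \eqref{commute} split along the blocks $\Hom(E_{\Delta'},E_\Delta)$, where $\Delta\ni i$ and $\Delta'\ni j$ are components of $\mathcal G_{k-1}$ with $\mu_{ij}=\mu_k$. We show that on each block, $\rho_{k-1}$ and $\rho_0$ give the same equations.

Suppose that $\chi_i(\gamma)\neq\chi_j(\gamma)$ for some $\gamma\in\Gamma_k\cap\Lambda_\Delta\cap\Lambda_{\Delta'}$. Under both $\rho_{k-1}$ and $\rho_0$, the element $\gamma$ acts on the block by the same constant operator, which does not have $1$ as an eigenvalue. So both systems say that the block vanishes.

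Otherwise, let $i'$ be a neighbour of $i$ in $\mathcal G_{k-1}$, or $i$ itself if there is none, and choose $j'$ in the same way. Neither $(i,i',j,j')$ nor $(j,j',i,i')$ is a double resonance. By \eqref{char}, this forces $\mu_{ii'},\mu_{jj'}\in\mathbb Q\mu_k$. So $\Gamma_k\subset\Lambda_\Delta\cap\Lambda_{\Delta'}$, and the two systems coincide.
\end{proof}

For $k=\ell$, assertion (2) is the first half of Theorem \ref{criterion}.

\begin{corollary}\label{rigid}
If no two distinct constituents are resonant, then $\HN=\Spec\C$. Otherwise $\HN$ contains an affine line.
\end{corollary}

\begin{proof}
In the first case, there is no double resonance and the dimension in Theorem \ref{criterion} is $0$. If $(i,j)$ is resonant with $\mu_{ij}=\mu_k\neq0$, the fibre of $X_k$ above the trivial torsor contains $\Hom_{\Gamma_k}(E_j,E_i)\neq0$.
\end{proof}

In particular $\Spec\C[t]/t^2$ is not itself a moduli of Stokes torsors, so retracts are needed in Theorem \ref{retract}.

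\subsection{End of the proof of Theorem \ref{criterion}}
Suppose that the $E_a$ are semi-simple. Choose a double resonance $(i,i',j,j')$ with $\mu_{ij}=\mu_k$ minimal, so that \ref{graph} applies to $k-1$. Let $\Delta\ni i$ and $\Delta'\ni j$ be the components in $\mathcal G_{k-1}$. If $j'=j$ and $j$ has a neighbour, we replace $j'$ by this neighbour, which still gives a double resonance. Put $\Gamma=\Gamma_k$. By \eqref{char},
\begin{equation}\label{hyp}
\Gamma\not\subset\Lambda_\Delta,\qquad\chi_i=\chi_j\ \text{ on }\ \Gamma\cap\Lambda_\Delta\cap\Lambda_{\Delta'} .
\end{equation}
By \ref{graph}, $X_{k-1}$ is a product of vector spaces indexed by the components of $\mathcal G_{k-1}$. The restriction $\rho$ of $\rho_{k-1}$ to $E_\Delta$ depends only on the factor $X_\Delta$. Likewise, the restriction $\rho'$ to $E_{\Delta'}$ depends only on $X_{\Delta'}$.

Let $X'$ be the scheme of triples $(x,u,v)$, where $x\in X_{k-1}$ and where $u:E_{\Delta'}\to E_\Delta$ and $v:E_\Delta\to E_{\Delta'}$ commute with $\Gamma$. It is a retract of $X_\ell$. It is thus enough to derive a contradiction from the irreducibility of $X'$.

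Let $\partial$ be a constant vector field along $X_\Delta$ and let $\gamma\in\Gamma$. Consider a closed point $(x,u,v)$ above the open set where $\dim\Hom_\Gamma(E_{\Delta'},E_\Delta)$ is minimal. There $u$ extends to a local section. Differentiating $\rho(\gamma)u=u\rho'(\gamma)$ and multiplying by $v$ gives
$$
v\,\partial\rho(\gamma)\,u=[v\,\partial u,\rho'(\gamma)].
$$
For $\gamma\in\Lambda_{\Delta'}$, the operator $\rho'(\gamma)$ is a scalar. So if $X'$ is irreducible, the following hold at all its closed points:
\begin{equation}\label{extra}
\tr(v\,\partial\rho(\gamma)\,u)=0\ \text{ for }\gamma\in\Gamma,\qquad
v\,\partial\rho(\gamma)\,u=0\ \text{ for }\gamma\in\Gamma\cap\Lambda_{\Delta'} .
\end{equation}
The next lemma will provide a point where \eqref{extra} fails.

\begin{lemma}\label{move}
Let $\psi$ be a character of $\Lambda$ equal to $\chi_i$ on $\Lambda_\Delta$. There are a point of $X_\Delta$, a direction $\partial$, and a vector $w\in E_\Delta$ and a covector $w^*$ with $\rho(\gamma)w=\psi(\gamma)w$ and $w^*\rho(\gamma)=\psi(\gamma)w^*$ for all $\gamma\in\Lambda$, such that
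$$
w^*\,\partial\rho(\gamma)\,w\neq0\qquad\text{for all }\gamma\notin\Lambda_\Delta .
$$
Moreover $w^*w\neq0$, except for at most two characters $\psi$.
\end{lemma}

\begin{proof}
Write $\mu_{ii'}=\mu_p$, so that $\Lambda_\Delta=\Gamma_p$. Choose bases of the spaces $E_\iota$ for $\iota\in\Delta$, and consider the plane spanned by one basis vector of $E_i$ and one of $E_{i'}$. Let all Stokes matrices be the identity on the other basis vectors. On the plane, let them be the identity except for $S_1$ and $S_2$ of level $p$. With the two vectors suitably ordered, we can take $S_1=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $S_2=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. They commute with $\rho_0(\Gamma_p)$, which acts on the plane by the scalars $\chi_i$. So we get a line in $X_\Delta$, and we take $\partial=d/ds$.

Along this line, the plane is a direct summand of $\rho$, and $\delta_p$ acts on it by $T=S_1S_2\left(\begin{smallmatrix}h&0\\0&h'\end{smallmatrix}\right)$ for some $h,h'\in\C^*$. The character $\psi$ is determined by $\lambda=\psi(\delta_p)$, and
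$$
\det(T-\lambda)=(h-\lambda)(h'-\lambda)-\lambda h's .
$$
This function of $s$ has a unique zero, which is simple. At this zero, $T-\lambda$ has rank one, and its adjugate is $ww^*$ for a right eigenvector $w$ and a left eigenvector $w^*$. Jacobi's formula gives $w^*(\partial T)w=-\lambda h'\neq0$. For $\gamma=\gamma_0+q\delta_p$ with $\gamma_0\in\Gamma_p$ and $q\neq0$, we get
$$
w^*\,\partial\rho(\gamma)\,w=\chi_i(\gamma_0)\,q\lambda^{q-1}\,w^*(\partial T)w\neq0.
$$
Finally, $w^*w=0$ only if $\lambda$ is a double eigenvalue of $T$, that is $\lambda^2=hh'$.
\end{proof}

By \eqref{hyp}, the restrictions of $\chi_i$ to $\Gamma\cap\Lambda_\Delta$ and of $\chi_j$ to $\Gamma\cap\Lambda_{\Delta'}$ glue into a character of the sum $\Gamma'$ of these two groups. Since $\C^*$ is divisible, it extends to a character $\omega$ of $\Gamma$. In the same way, $\omega$ has extensions $\psi$ and $\psi'$ to $\Lambda$ with $\psi=\chi_i$ on $\Lambda_\Delta$ and $\psi'=\chi_j$ on $\Lambda_{\Delta'}$.

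Apply \ref{move} to $\psi$. If $\Delta'$ has an edge, apply it also to $\Delta'$ and $\psi'$, obtaining $w'$ and $w'^*$. Otherwise $\rho'$ is the scalar $\psi'=\chi_j$, and we take any $w',w'^*$ with $w'^*w'=1$. The maps $u=ww'^*$ and $v=w'w^*$ commute with $\Gamma$, so they define a point of $X'$. At this point,
$$
v\,\partial\rho(\gamma)\,u=\big(w^*\,\partial\rho(\gamma)\,w\big)\,w'w'^* .
$$
If some $\gamma\in\Gamma\cap\Lambda_{\Delta'}$ lies outside $\Lambda_\Delta$, this contradicts the second identity in \eqref{extra}. Otherwise $\Gamma'=\Gamma\cap\Lambda_\Delta$, which has infinite index in $\Gamma$. There are then infinitely many choices for $\omega$, hence for $\psi'$, and we can arrange that $w'^*w'\neq0$. Any $\gamma\in\Gamma\setminus\Lambda_\Delta$ now contradicts the first identity in \eqref{extra}. This proves Theorem \ref{criterion}.

\subsection{Two examples in dimension 3}
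Take $n=m=3$, $a_0=0$ and $a_k=(z_1z_2^kz_3)^{-1}$ for $k=1,2$. Put $\gamma_k=(k,-1,0)$ and $\zeta=(1,0,-1)$, so that $\Gamma_k=\Z\gamma_k\oplus\Z\zeta$. The description in \ref{chain} still applies, except that $A$ and $B$ must also commute with $\zeta$, which acts diagonally.

\begin{proposition}\label{cone}
There is a model $\cN$ of rank $10$ with these irregular values such that $\HN$ is the product of $\A^{12}$ and the quadric cone $b_1u_1+b_2u_2=0$ in $\A^4$.
\end{proposition}

\begin{proof}
Let $W_0$ have basis $p_i,p_i',p_i''$ for $i=1,2$, and let $W_1$ have basis $q_0,q_1,q_2$. Let $\gamma_1$ and $\gamma_2$ act by $1+\xi$ and let $\zeta$ act by $1+\eta$, where
$$
\xi p_i=p_i',\qquad\eta p_i=p_i'',\qquad\eta q_0=q_1,\qquad\eta q_1=q_2,
$$
and where $\xi$ and $\eta$ kill the remaining basis vectors. Let $W_2$ be trivial of rank one.

The maps $A$ and $B$ of level $1$ are given by
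$$
Ap_i=b_iq_1+b_i'q_2,\qquad Ap_i''=b_iq_2,\qquad Bq_0\in\langle p_1',p_2',p_1'',p_2''\rangle,
$$
and they kill the remaining basis vectors. So $X_1=\A^8$ and $T_1-1=\left(\begin{smallmatrix}\xi&B\\A&AB\end{smallmatrix}\right)$.

The second level consists of a vector and a covector of $V_1$, both killed by $\eta$ and $T_1-1$. The sum of the images of these two operators is $\langle p_i',p_i'',q_1,q_2\rangle$ over all of $X_1$. So the covectors contribute a factor $\A^3$. The kernel of $\eta$ is $\langle p_i',p_i'',q_2\rangle$, of dimension $5$. On it, $T_1-1$ sends $p_i''$ to $b_iq_2$ and kills the other basis vectors. This leaves the single equation $b_1u_1+b_2u_2=0$ in $16$ variables.
\end{proof}

For the second example, let $Y\subset\A^N$ be defined by any polynomial system, with the notation of \ref{bilinear}--\ref{first}. Take $W_0$ and $W_1$ as in \ref{first}, take $W_2=P(K_0)$, and let $\zeta$ act on each of them as $\gamma_1$ does. The constituents of the resulting model $\cN$ do not depend on $Y$.

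\begin{proposition}\label{empty}
For this model, $\HN$ is an affine space if and only if $Y$ is empty.
\end{proposition}

\begin{proof}
The scheme $X_1$ is the affine space of \ref{first}. Put $K=\beta\otimes\alpha$. By \eqref{split}, the fibre of $X_2$ above $(\alpha,\beta)$ is
$$
\Hom_\Lambda(P(K),P(K_0))\oplus\Hom_\Lambda(P(K_0),P(K)).
$$
By \ref{hom}, its dimension is a constant minus twice the rank of the bilinear form $(z,g)\mapsto\tr(zg(K-K_0))$ on $\fz=\C\oplus\fn$. Since $\fn^2=0$, this rank is at most $1$ if $K-K_0$ is orthogonal to $\fn$, and is $2$ otherwise. The first case occurs exactly when $(\alpha_2,\beta_1)\in Z$. It does not occur at the origin, because $c\neq0$. So the fibre dimension is constant if and only if $Z$ is empty. We conclude by \ref{crit} and \ref{constant}.
\end{proof}

\end{document}
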